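\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,shuffle}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{deff}[thm]{Definition}
\def\CC{\mathbb C}\def\bK{\mathbf K}\def\bR{\mathbf R}
\def\cO{\mathcal O}\def\cR{\mathcal R}\def\cW{\mathcal W}\def\cG{\mathcal G}
\def\mA{\mathfrak A}\def\mB{\mathfrak B}\def\mN{\mathfrak N}\def\mf{\mathfrak f}
\def\om{\omega}\def\ep{\varepsilon}\def\p{\partial}\def\f{\varphi}
\def\ad{\operatorname{ad}}\def\dv{\operatorname{div}}\def\Res{\operatorname{Res}}

\title{\bf The solutions of the higher-genus Fay identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integration kernels for polylogarithms on a Riemann surface of genus $h$ obey the interchange and Fay identities of arXiv:2407.11476. In this work, we determine all formal solutions of these identities with linearly independent weight-zero kernels. Every integral projective curve of arithmetic genus $h$, smooth or singular, carries solutions, and every solution comes from such a curve. The solutions on a given pointed curve form one free orbit of gauge transformations and Lie algebra automorphisms. We derive Fay identities in any number of points, including a conjectured cyclic family. We also prove the conjectured coincident limits of Enriquez kernels and the dihedral symmetry of the constants in these limits, and we obtain the modular transformation law of the constants.
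\end{abstract}

\tableofcontents

\section{Introduction}

Iterated integrals on a Riemann surface are manipulated with the help of bilinear relations among their integration kernels. On the sphere these are partial fraction identities, and on the torus they are the Fay identities of the Kronecker function \cite{BL}. At genus one a converse is known: the Fay identity characterizes the Kronecker function and its degenerations, up to elementary rescalings \cite{Pol,Mat}.

At higher genus, two families of kernels are in use: the meromorphic kernels of Enriquez \cite{E} and the single-valued kernels of D'Hoker, Hidding and Schlotterer (DHS) \cite{DHS}. D'Hoker and Schlotterer \cite{DS} proved interchange and three-point Fay identities for the DHS kernels, and conjectured that the same Fay identities hold for the Enriquez kernels. Baune, Broedel, Im, Lisitsyn and Moeckli \cite{BBILM} proved this conjecture and showed that the Enriquez kernels obey no further quadratic three-point identities. The identities were later derived from the flatness of multivariable connections \cite{DS2}. The two connections are related by a gauge transformation and a Lie algebra automorphism \cite{DESZ} (see also \cite{EZ}), and their non-separating degenerations are described in \cite{Deg}.

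These works start from given kernels on a given surface. Here we treat the kernels as unknowns, and turn the main result of \cite{DS} into a necessary and sufficient condition. We show that the identities can be solved on every integral projective curve, with arbitrary singularities, that they have no other non-degenerate solutions, and that the solutions on one curve are freely parametrized by an explicit group. The Enriquez kernels and a meromorphic form of the DHS kernels are two points of one orbit. The two identities of lowest weight already force the existence of the curve.

We also settle the conjectures of \cite{DS} which, to our knowledge, have remained open. Conjecture B.1 of that reference proposes cyclic identities in $n$ points, checked there for $n\leq6$. Conjectures 9.8 and 9.9 describe the coincident limits of Enriquez kernels through constants $\mN^{I_1\cdots I_r}$ with dihedral symmetry. The limit formula was checked up to rank four assuming cyclic symmetry, and the symmetries are still listed as conjectural in \cite{DS2}. We prove all three conjectures, and we answer the question in section 9.4 of \cite{DS} on the modular properties of the constants.

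Several of our tools are borrowed. Hopf-algebraic generating series for the kernels were used in \cite{BBILM,DS2}. Encoding a bilinear identity as a subalgebra of Laurent series is a standard method for the classical Yang--Baxter equation, see for instance \cite{BG}. The algebra we find is the ring of functions on a universal unipotent torsor in the sense of Nori \cite{Nori}, although we do not need that theory. The divergence in section \ref{s5} is a variant of the one in \cite{AT}.

\subsection{Outline}

Section \ref{s2} reviews the kernels and puts the Fay identities in operator form, with one proof deferred to Appendix \ref{appA}. Sections \ref{s3}, \ref{s4} and \ref{s5} treat the classification, multi-point identities and coincident limits. The main statements are:
\begin{itemize}
\item the classification in Theorem \ref{main} and the criterion for curves in Corollary \ref{schottky};
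\item the multi-point identities in Theorems \ref{star} and \ref{cyclic};
\item the coincident limits in Theorem \ref{coin} and their modular law in Theorem \ref{modular}.
\end{itemize}
Statements of \cite{DS} are numbered as in its revision of May 2026.

\section{Kernel families and their Fay identities}
\label{s2}

In this section, we isolate the properties of the kernels that are needed to state the Fay identities, and describe the symmetries of these identities.

\subsection{Generating series}

Fix $h\geq1$. Repeated indices $I,J,L,M\in\{1,\cdots,h\}$ are summed, except that a label $L$ of a cycle is not. Let $A=\CC\langle\!\langle b_1,\cdots,b_h\rangle\!\rangle$, with coproduct $\Delta b_J=b_J\otimes1+1\otimes b_J$, counit $\ep$, antipode $\sigma$ and $A_+=\ker\ep$. Tensor products of $A$ are completed, and we write $\Delta u=u_{(1)}\otimes u_{(2)}$. We define $\p_J$ and $\ad$ by,
\begin{equation}
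u=\ep(u)+b_J\,\p_Ju\,,\qquad \ad(u)v=u_{(1)}\,v\,\sigma(u_{(2)})
\end{equation}
Let $\mf\subset A$ be the completed free Lie algebra. For a commutative $\CC$-algebra $\Lambda$, let $U(\Lambda)$ be the group of group-like series with coefficients in $\Lambda$. Its elements are the exponentials of Lie series.

\begin{deff}
\label{def}
A kernel family is a collection of formal series $g^{I_1\cdots I_r}{}_J(x,y)$, $r\geq0$, with,
\begin{equation}
\label{KWX}
K_J(x,y)=\sum_{r\geq0}g^{I_1\cdots I_r}{}_J(x,y)\,b_{I_1}\cdots b_{I_r}=W_J(x)-X(x,y)\,b_J
\end{equation}
where $W_J$ has coefficients in $\CC[[x]]$ and $X-1/(y-x)$ has coefficients in $\CC[[x,y]]$. We require the weight-zero kernels $\om_J=\ep(W_J)$ to be linearly independent.
\end{deff}

As in \cite{DS}, the coefficients of $W_J$ and $X$ are called $\varpi^{I_1\cdots I_r}{}_J$ and $\chi^{I_1\cdots I_r}$, with $\varpi^\emptyset{}_J=\om_J$. The splitting (\ref{KWX}) is unique up to $(W_J,X)\to(W_J+Y(x)b_J,\,X+Y(x))$. This freedom is immaterial, and in component formulas it is fixed by $\varpi^{I_1\cdots I_rJ}{}_J=0$. We assemble the family into an operator on $A$,
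\begin{equation}
\label{op}
\bK(x,y)u=W(x)u-X(x,y)\,u\,,\qquad W(x)u=W_J(x)\,\p_Ju
\end{equation}
It obeys $\bK b_J=K_J$ and $\bK u=u/(x-y)+\text{reg}$, as well as the product rule,
\begin{equation}
\label{prod}
\bK(uv)=(\bK u)\,v+\ep(u)\,Wv
\end{equation}

\subsection{The Fay identities in operator form}

For words $\vec I=I_1\cdots I_r$ and $\vec P=P_1\cdots P_s$, the identity of Lemma 6.1 in \cite{DS} reads,
\begin{align}
\label{fay}
0&=g^{\vec I}{}_J(x,z)\big(g^{\vec PJ}{}_L(y,x)-g^{\vec PJ}{}_L(y,z)\big)
+\sum_{k=0}^rg^{I_1\cdots I_k}{}_J(x,y)\,g^{\vec P\shuffle JI_{k+1}\cdots I_r}{}_L(y,z)\notag\\
&\quad+\big(x,\vec I\leftrightarrow y,\vec P\,\big)
\end{align}
Writing $\bK_1,\bK_2$ for the action on the two factors of $A\otimes A$, we set,
\begin{equation}
\label{S}
S(u)=\bK_1(x,y)\Delta\bK(y,z)u+\bK_2(y,x)\Delta\bK(x,z)u-\bK_1(x,z)\bK_2(y,z)\Delta u
\end{equation}

\begin{lem}
\label{equiv}
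For a kernel family, the following are equivalent:
\begin{enumerate}
\item[(a)] the interchange and Fay identities in Theorems 5.2 and 6.2 of \cite{DS};
\item[(b)] the identities (\ref{fay}) for all $\vec I,\vec P,L$;
\item[(c)] $S(u)=\ep(u)Z(x,y)$ for all $u\in A$, with $Z$ independent of $z$.
\end{enumerate}
\end{lem}

The proof is given in Appendix \ref{appA}. A family with these properties will be called a \emph{solution}.

\subsection{Symmetries}

An automorphism $\f$ of $\mf$, extended to $A$, and a $U(\CC)$-valued function or series $\gamma$ act by,
\begin{equation}
\label{act}
\bK\to\f\,\bK\,\f^{-1}\,,\qquad \bK(x,y)\to\gamma(x)\,\bK(x,y)\,\gamma(y)^{-1}
\end{equation}
where $\gamma$ acts by left multiplication. Both operations preserve the form (\ref{op}). For the second one this follows from (\ref{prod}), which gives $W\to\gamma W$. Both commute with $\Delta$, and $S(u)$ becomes $(\f\otimes\f)S(\f^{-1}u)$ or $(\gamma(x)\otimes\gamma(y))S(\gamma(z)^{-1}u)$. Hence they preserve the Fay identities, even if $\gamma$ is not holomorphic. We set,
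\begin{equation}
\cG=\{\gamma\in U(\CC[[t]]):\gamma(0)=1\}\rtimes{\rm Aut}(\mf)
\end{equation}
where $(\gamma,\f)$ acts by applying first $\f$ and then $\gamma$.

\subsection{Enriquez and DHS kernels}
\label{s24}

Let $\Sigma$ be a compact Riemann surface of genus $h$ with canonical generators $\mA^L,\mB_L$ of its fundamental group. The Enriquez kernels are meromorphic on the universal cover, with poles only where $x$ and $y$ project to the same point. For deck transformations $\lambda,\lambda'$ they obey,
\begin{equation}
\label{mono}
\bK(\lambda x,\lambda'y)u=\rho(\lambda)\,\bK(x,y)\big(\rho(\lambda')^{-1}u\big)\,,\qquad u\in A_+
\end{equation}
with $\rho(\mA^L)=1$ and $\rho(\mB_L)=e^{-2\pi ib_L}$, see \cite{E} and Theorem 9.1 of \cite{DS}. For $y$ inside the fundamental domain their periods are \cite{E,DS3},
\begin{equation}
\label{per}
\oint_{\mA^L}K_J(x,y)\,dx=\delta^L_J\,\beta(b_L)\,,\qquad\beta(b)=\frac{-2\pi ib}{e^{-2\pi ib}-1}
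\end{equation}
They also obey the swapping identity of Theorem 9.4 in \cite{DS},
\begin{equation}
\label{swap}
\p_yX(x,y)=\sigma\big(\p_xX(y,x)\big)
\end{equation}
Expanded in a local coordinate $t$ at a point $p$, they form a solution \cite{BBILM}.

The DHS kernels are single-valued and have the form (\ref{KWX}), with $\bK^{\rm DHS}u-u/(x-y)$ locally bounded. For $x\neq y$ and $u\in A_+$, the differential equations in section 3.3 of \cite{DS} read,
\begin{equation}
\p_{\bar x}\bK^{\rm DHS}u=-\pi\bar\om^I(x)\,b_I\,\bK^{\rm DHS}u\,,\qquad
\p_{\bar y}\bK^{\rm DHS}u=\pi\bar\om^I(y)\,\bK^{\rm DHS}(b_Iu)
\end{equation}
Let $\gamma_0$ be the anti-holomorphic solution of $\p_{\bar x}\gamma_0=-\pi\bar\om^Ib_I\gamma_0$ with $\gamma_0(p)=1$. Then,
\begin{equation}
\label{hat}
\bK^{\rm DHS}(x,y)=\gamma_0(x)\,\widehat\bK(x,y)\,\gamma_0(y)^{-1}
\end{equation}
defines a meromorphic kernel family $\widehat\bK$. It is a solution, because the DHS kernels obey (\ref{fay}) \cite{DS}. It satisfies (\ref{mono}) with $\rho(\lambda)$ replaced by the constant $\gamma_0(\lambda x)^{-1}\gamma_0(x)$.

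\section{Classification of the solutions}
\label{s3}

In this section, we reconstruct a curve from any solution, and all the solutions from a curve.

\subsection{Statement of the main theorem}

By a \emph{pointed curve} $(C,p,t)$ we mean an integral projective complex curve $C$ of arithmetic genus $h$, a smooth point $p$ and a formal coordinate $t$ at $p$. We use the Krichever correspondence in the following form \cite{Mum,SW}. The map $(C,p,t)\mapsto H^0(C\setminus p,\cO_C)$ is a bijection from isomorphism classes of pointed curves onto the subalgebras $\cR_0\subset\CC((t))$ with,
\begin{equation}
\label{kri}
\cR_0\cap\CC[[t]]=\CC\,,\qquad\dim\,\CC((t))\big/\big(\cR_0+\CC[[t]]\big)=h
\end{equation}
By Serre duality, the space $H^0(C,\om_C)$ of regular differentials is the annihilator of $\cR_0+\CC[[t]]$ under the residue pairing.

For a kernel family and $a\in t^{-1}\CC[t^{-1}]$, we expand at $|x|<|z|$ and define,
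\begin{equation}
\label{R0}
r_a(z)=\Res_{x=0}\,a(x)\chi(x,z)\,,\qquad
\cR_0=\CC+\{r_a:\Res(a\,\om_J)=0\text{ for all }J\}
\end{equation}
The polar part of $r_a$ is $a$. Hence the vector space $\cR_0$ obeys (\ref{kri}), and the annihilator of $\cR_0+\CC[[t]]$ is spanned by the $\om_J\,dt$.

\begin{thm}
\label{main}
The solutions of the Fay identities are classified as follows.
\begin{enumerate}
\item For every solution, $\cR_0$ is the ring of a pointed curve $(C,p,t)$, and the $\om_J\,dt$ form a basis of $H^0(C,\om_C)$.
\item Every pointed curve, smooth or singular, arises from a solution.
\item Two solutions have the same pointed curve if and only if they are related by an element of $\cG$. This element is unique.
\end{enumerate}
\end{thm}

\subsection{Solutions as algebras of Laurent series}

Let $\cO$ be the shuffle algebra, with basis $e^w$ dual to the words $b_w$ of $A$, so that $\langle\alpha\alpha',u\rangle=\langle\alpha\otimes\alpha',\Delta u\rangle$. Set $H=\cO\otimes\CC((t))$ and $H_+=\cO\otimes\CC[[t]]$. For $v\in A$ and $\Gamma\in U(\CC((t)))$, we define operators on $H$ by,
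\begin{equation}
\langle v\cdot\alpha,u\rangle=\langle\alpha,uv\rangle\,,\qquad
\langle L_\Gamma\alpha,u\rangle=\langle\alpha,\Gamma u\rangle
\end{equation}
Each $b_J$ acts as a derivation, and the joint kernel of the $b_J$ is $\CC((t))$. The $L_\Gamma$ are algebra automorphisms which commute with the $b_J$, and $L_\Gamma L_{\Gamma'}=L_{\Gamma'\Gamma}$. A subspace $\cR\subset H$ is called \emph{admissible} if,
\begin{equation}
\label{adm}
\cR\cap H_+=\CC\,,\qquad\cR+H_+=H\,,\qquad b_J\cdot\cR\subset\cR
\end{equation}

Define the transpose $\bR$ of $\bK$ by $\langle\bR(x,z)\alpha,u\rangle=\langle\alpha,\bK(x,z)u\rangle$. Expanding at $|x|<|z|$ and identifying $z$ with $t$, we have $\bR(x,z)\alpha\in H[[x]]$. The coefficient of $x^n$ has polar part $-\alpha z^{-n-1}$. Let $\cR$ be the span of $1$ and of all these coefficients. In the next lemma, we temporarily drop the linear independence of the $\om_J$.

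\begin{lem}
\label{dict}
The map $\bK\mapsto\cR$ is a bijection from kernel families onto admissible subspaces, and $\cR\cap\CC((t))=\cR_0$. The family is a solution if and only if $\cR$ is a subalgebra.
\end{lem}

\begin{proof}
The first two conditions in (\ref{adm}) follow from the polar parts. The transpose of (\ref{prod}) says that $v\cdot\bR\alpha-\bR(v\cdot\alpha)$ is a $z$-independent multiple of $1$, which gives the third.

Conversely, let $\cR$ be admissible. Choose $r_{n,\alpha}\in\cR$ linear in $\alpha$ and with polar part $-\alpha z^{-n-1}$, and set $\bR\alpha=\sum_nx^nr_{n,\alpha}$. The coefficients of $v\cdot\bR\alpha-\bR(v\cdot\alpha)$ lie in $\cR\cap H_+=\CC$. Hence the transpose $\bK$ obeys (\ref{prod}) on words, for some linear map $W(x)$ independent of $z$. Taking $u=1$ and $u=b_J$ in (\ref{prod}) gives (\ref{op}) with $X=-\bK1$. The $r_{n,\alpha}$ are unique up to constants, and these constants do not affect $K_J$.

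Since $\bR(x,z)1=\om_J(x)e^J-\chi(x,z)$, the elements of $\cR$ with scalar polar part $a$ are,
\begin{equation}
\label{scal}
r_a-e^J\,\Res(a\,\om_J)+\text{constant}
\end{equation}
This shows that $\cR\cap\CC((t))=\cR_0$.

For the last claim we use the following \emph{Liouville principle}. Let $\delta=\prod_{i<j}(x_i-x_j)$, and suppose that $F\prod_i(z-x_i)$ lies in $\cO\otimes\CC[[x_1,\cdots,x_n,z]][\delta^{-1}]$. If $F$ has no residue at any $z=x_i$ and its expansion lies in $\cR[[x_1,\cdots,x_n]][\delta^{-1}]$, then $F$ is a $z$-independent multiple of $1$. Indeed, each $z-x_i$ divides the numerator, so for large $N$ the coefficients of $\delta^NF$ lie in $\cR\cap H_+$.

Consider now,
\begin{equation}
\label{Fn}
F_n=\prod_{i=1}^n\bR(x_i,z)\alpha_i-\sum_{i=1}^n\bR(x_i,z)\Big(\alpha_i\prod_{j\neq i}\bR(x_j,x_i)\alpha_j\Big)
\end{equation}
Its residues at $z=x_i$ cancel. If $\cR$ is an algebra, $F_n$ is therefore a $z$-independent multiple of $1$. For $n=2$ this is condition (c) of Lemma \ref{equiv}, since $\langle F_2,u\rangle=-\langle\alpha_1\otimes\alpha_2,S(u)\rangle$.

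Conversely, (c) implies that $\bR(x,z)\alpha_1\,\bR(y,z)\alpha_2$ lies in $\cR[[x,y]]$ after multiplication by a power of $x-y$. Multiplication by $x-y$ is injective on $(H/\cR)[[x,y]]$, so the product itself lies in $\cR[[x,y]]$. Thus $\cR$ is an algebra.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Item 1 follows from Lemma \ref{dict}, since $\cR_0=\cR\cap\CC((t))$ is an algebra. For the other items, fix an algebra $\cR_0$ obeying (\ref{kri}), and choose $f^1,\cdots,f^h\in t^{-1}\CC[t^{-1}]$ such that,
\begin{equation}
\label{split}
\CC((t))=\cR_0\oplus{\rm span}(f^J)\oplus t\,\CC[[t]]
\end{equation}
For $\Gamma\in U(\CC((t)))$ put $\cR_\Gamma=L_\Gamma(\cO\otimes\cR_0)$. This is a subalgebra, stable under the $b_J$, whose intersection with $\CC((t))$ is $\cR_0$. Pairing with $1\in A$ shows that,
\begin{equation}
\label{coset}
\cR_\Gamma=\cR_{\Gamma'}\quad\Longleftrightarrow\quad\Gamma\,\Gamma'^{-1}\in U(\cR_0)
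\end{equation}
The transpose of the second operation in (\ref{act}) is $\bR\to L_{\gamma(z)^{-1}}\bR\,L_{\gamma(x)}$, and the first one conjugates $\bR$ by the transpose of $\f^{-1}$. Hence $(\gamma,\f)\in\cG$ sends $\cR_\Gamma$ to $\cR_{\f(\Gamma)\gamma^{-1}}$.

\medskip\noindent
\emph{Step 1: existence.} Let $\Gamma_0=\exp(f^Jb_J)$. Write $\cR_0=\CC\oplus\cR_0'$ and $\cO=\CC\oplus\cO_+$, where $\cO_+$ is spanned by the non-empty words. Modulo $H_+$ and words shorter than $w$, we have,
\begin{equation}
L_{\Gamma_0}e^{Jw}\equiv f^Je^w\,,\qquad L_{\Gamma_0}(r\,e^w)\equiv r\,e^w\quad(r\in\cR_0')
\end{equation}
By (\ref{split}) and induction on the length, $L_{\Gamma_0}$ maps $\cO_+\oplus(\cO\otimes\cR_0')$ bijectively onto $H/H_+$. So $\cR_{\Gamma_0}$ is admissible, and Lemma \ref{dict} provides a solution with ring $\cR_0$. By (\ref{R0}), the codimension in (\ref{kri}) is the rank of the $\om_J$, so they are linearly independent. This proves item 2.

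\medskip\noindent
\emph{Step 2: every solution with ring $\cR_0$ has $\cR=\cR_\Gamma$ for some $\Gamma$.} We first show that the system $b_J\cdot r=r_J$ has a solution $r\in\cR$ for any $r_1,\cdots,r_h\in\cR$. On polar parts it is solved by appending the letter $J$ to the words of $r_J$ and summing over $J$. Lifting this polar part to $\cR$ solves the system up to constants. The elements (\ref{scal}) remove these constants, because the $\om_J$ are linearly independent.

The algebra $\cO$ is a polynomial algebra on homogeneous generators \cite[Theorem 6.1]{Reu}. We define a homomorphism $\iota:\cO\to\cR$ on a generator $\ell$, by induction on its length, by solving $b_J\cdot\iota(\ell)=\iota(b_J\cdot\ell)$. By the Leibniz rule, $\iota$ commutes with all $b_J$. The formula $\langle\alpha,\Gamma\rangle=\langle\iota(\alpha),1\rangle$ defines a group-like series $\Gamma$, and,
\begin{equation}
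\langle\iota(\alpha),u\rangle=\langle\iota(u\cdot\alpha),1\rangle=\langle\alpha,\Gamma u\rangle
\end{equation}
Thus $\iota=L_\Gamma$ on $\cO$. The algebra $L_\Gamma^{-1}\cR$ therefore contains $\cO\otimes\cR_0$, is stable under the $b_J$, and meets $\CC((t))$ in $\cR_0$. Let $\sum_wr_we^w$ be one of its elements. Acting with $b_w$ for a word $w$ of maximal length shows that $r_w\in\cR_0$. Subtracting $r_we^w$ and repeating gives $L_\Gamma^{-1}\cR=\cO\otimes\cR_0$.

\medskip\noindent
\emph{Step 3: normal form.} Every $\Gamma$ has a unique factorization,
\begin{equation}
\label{fact}
\Gamma=\Gamma_{\rm out}\,\exp(f^J\xi_J)\,\gamma^{-1}
\end{equation}
with $\Gamma_{\rm out}\in U(\cR_0)$, $\xi_J\in\mf$, $\gamma\in U(\CC[[t]])$ and $\gamma(0)=1$. Indeed, the degree-$n$ parts of the logarithms of the three factors enter additively in degree $n$, so (\ref{split}) determines them recursively.

Suppose that $\cR_\Gamma$ is admissible. If a linear combination $\alpha\neq0$ of the $e^I$ annihilated all $\xi_J$, then $L_{\gamma^{-1}}\alpha$ would be a non-constant element of $\cR_\Gamma\cap H_+$. Hence the linear parts of the $\xi_J$ are independent, and $\f(b_J)=\xi_J$ defines an automorphism. We conclude that $\cR_\Gamma=(\gamma,\f)\cdot\cR_{\Gamma_0}$. By (\ref{coset}) and the uniqueness of (\ref{fact}), the pair $(\gamma,\f)$ is determined by $\cR_\Gamma$. Since $\cG$ preserves $\cR_0$, item 3 follows. \qed

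\subsection{Comments on Theorem \ref{main}}
\label{s34}

Step 1 uses only linear algebra. If $(C,p,t)$ is defined over a subfield of $\CC$, it gives kernels with coefficients in that field, and no periods enter.

The Enriquez family and $\widehat\bK$ both have the curve $\Sigma$. Indeed, (\ref{mono}) shows that $\chi(x,\lambda z)-\chi(x,z)$ is a linear combination of the $\om_J(x)$. Hence $\cR_0$ consists of single-valued functions with poles only at $p$, and it equals $H^0(\Sigma\setminus p,\cO_\Sigma)$ by (\ref{kri}). For this pair of solutions, item 3 is the counterpart of the relation between connections found in \cite{DESZ}.

The curve is already forced by the two identities of lowest weight.

\begin{cor}
\label{schottky}
Linearly independent series $\om_1,\cdots,\om_h\in\CC[[t]]$ are the expansions of a basis of $H^0(C,\om_C)$ for some pointed curve if and only if there exist power series $\varpi^I{}_J(x)$, $\chi^I(x,y)$, $\chi_2(x,y)$ and $\chi(x,y)-1/(y-x)$ such that,
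\begin{align}
\om_J(y)\chi(x,y)+\om_J(x)\chi(y,x)&=\om_I(x)\varpi^I{}_J(y)+\om_I(y)\varpi^I{}_J(x)\label{w1}\\
\chi(x,z)\chi(y,z)&=\chi(x,y)\chi(y,z)+\chi(y,x)\chi(x,z)+\chi_2(x,y)\notag\\
&\quad-\om_I(x)\chi^I(y,z)-\om_I(y)\chi^I(x,z)\label{w2}
\end{align}
\end{cor}

\begin{proof}
Given a curve, take a solution and adjust its $\om_J$ by a linear $\f$. The two equations are the images of $S(b_J)=0$ and $S(1)=Z$ under $\ep\otimes\ep$.

Conversely, define $\cR_0$ by (\ref{R0}) and let $r_a,r_{a'}\in\cR_0$. For $\psi\in\CC[[t]]$, the expression $\chi(x,y)\psi(y)+\chi(y,x)\psi(x)$ is a power series. Its image under $\Res_x\Res_y\,a(x)a'(y)$ depends on finitely many coefficients of $\psi$, so it equals $\Res(c\,\psi)$ for some $c\in t^{-1}\CC[t^{-1}]$. Applying the same double residue to (\ref{w1}) gives $\Res(c\,\om_J)=0$. Applying it to (\ref{w2}) gives $r_ar_{a'}=r_c+\text{constant}$. Hence $\cR_0$ is an algebra.
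\end{proof}

\section{Fay identities in any number of points}
\label{s4}

In this section, we derive two families of $n$-point identities. They hold for every solution. By analytic continuation they then hold on all of $\Sigma$ for the Enriquez kernels and for $\widehat\bK$. Both families are covariant under any $U(\CC)$-valued function $\gamma$, so by (\ref{hat}) they also hold for the DHS kernels.

\subsection{Products of kernels with a common point}

The following closed formula replaces the iterative reduction of section 6 in \cite{DS}. Let $\Delta^{(n)}:A\to A^{\otimes n}$ be the iterated coproduct, and let $\bK_j$ act on the $j$-th factor.

\begin{thm}
\label{star}
For every solution, $n\geq2$ and $u\in A_+$,
\begin{equation}
\prod_{j=1}^n\bK_j(x_j,z)\,\Delta^{(n)}u=\sum_{i=1}^n\,\prod_{j\neq i}\bK_j(x_j,x_i)\,\Delta^{(n)}\bK(x_i,z)u
\end{equation}
For $u=1$, the difference of the two sides is independent of $z$.
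\end{thm}

This is the transpose of the statement on $F_n$ below (\ref{Fn}). Each term on the right has a single $z$-dependent factor. Covariance under $\gamma$ follows as for $S(u)$.

\subsection{Cyclic identities}

Take points $x_1,\cdots,x_n$ with labels modulo $n$. Following Appendix B of \cite{DS}, define $P_J(i)=\om_J(x_i)$ and, for a longer sequence of consecutive labels,
\begin{equation}
\label{Prec}
P_J(i,\cdots,m)=\sum_{k\geq1}\ \sum_{N_1\cdots N_k=(i,\cdots,m-1)}P_{I_1}(N_1)\cdots P_{I_k}(N_k)\,g^{I_k\cdots I_1}{}_J(x_m,x_{m+1})
\end{equation}
The inner sum runs over deconcatenations into non-empty sequences.

\begin{thm}
\label{cyclic}
For every solution and every $n\geq2$,
\begin{equation}
V_J=\sum_{i=1}^nP_J(i,i+1,\cdots,i+n-1)=0
\end{equation}
The same holds for the DHS kernels, which is Conjecture B.1 of \cite{DS}.
\end{thm}

\begin{proof}
Introduce a variable $s$ with $s^{n+1}=0$, and the standard row vectors $e_m$ with $m$ modulo $n$. For $n\times n$ matrices $B_J$ divisible by $s$, let $u(B)$ be the result of substituting $b_J\to B_J$ in $u\in A$. The equations,
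\begin{equation}
\label{fix}
e_{m+1}\,u(B)=s\,e_m\,\big(\bK(x_m,x_{m+1})u\big)(B)\,,\qquad u\in A_+
\end{equation}
follow from their special cases $u=b_J$, which determine the $B_J$ order by order in $s$. Comparison with (\ref{Prec}) shows that the $s^\ell$ term of $B_J$ has the entries $P_J(i,\cdots,i+\ell-1)$ in the positions $(i+\ell,i)$, and no others. Hence ${\rm tr}\,B_J=s^nV_J$.

Define a matrix $\psi(z)$ through its rows,
\begin{equation}
e_{m+1}\psi(z)=e_{m+1}+s\,e_m\big(X(x_m,x_{m+1})-X(x_m,z)\big)(B)
\end{equation}
and put $\Psi(z;u)=\psi(z)\,u(B)$. By (\ref{op}) and (\ref{fix}), we have for all $u\in A$,
\begin{equation}
e_{m+1}\Psi(z;u)=\ep(u)\,e_{m+1}+s\,e_m\big(\bK(x_m,z)u+\ep(u)X(x_m,x_{m+1})\big)(B)
\end{equation}
As functionals of $u$, the entries of $\Psi$ are thus $z$-independent linear combinations of $1$ and of the $\bR(x_m,z)\alpha$. Since $\cR$ is an algebra, the determinant of $\Psi$, computed in $\cO$, has its expansion in $\cR[[x_1,\cdots,x_n]][\delta^{-1}]$ at each order in $s$.

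The product in $\cO$ is the pointwise product of functions on $U(\CC)$, and an element of $\cO$ is determined by this function. For group-like $u$, the value of the determinant is $\det\psi(z)\,\det u(B)$. At $z=x_m$, only row $m+1$ of $\psi$ has a pole. This pole is simple with residue $-s\,e_m$, while row $m$ takes the value $e_m$. So the determinant has no residues, and by the Liouville principle it does not depend on $u$. As $\det\psi$ is invertible, $\det u(B)=1$ for all group-like $u$. Taking $u=e^{cb_J}$ to first order in $c$ gives ${\rm tr}\,B_J=0$.

Finally, let $B'$ solve (\ref{fix}) for the family $\gamma\bK\gamma^{-1}$, and let $G$ be the invertible matrix with rows $e_m\,\gamma(x_m)(B')$. Inserting $\gamma(x_{m+1})u$ into the equations for $B'$ shows that $GB'_JG^{-1}$ solves (\ref{fix}) for $\bK$. Thus $V_J$ is invariant under any $\gamma$, in particular under $\gamma_0$.
\end{proof}

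\section{Coincident limits}
\label{s5}

In this section, we show that a divergence of the kernels at coincident points transforms as a connection. This leads to the coincident limits of the Enriquez kernels and to their modular law.

\subsection{A connection from the divergence of the kernels}

For a word $w$ in the letters $b_J$, set $D_M(w)=\sum\ad(w')w''$, summed over all factorizations $w=w'b_Mw''$. Then $D_M(1)=0$ and $D_M(b_Lw)=\delta_{LM}w+[b_L,D_Mw]$. The expression $-w_{(1)}\p_M\sigma(w_{(2)})$ obeys the same recursion and therefore equals $D_M(w)$. From $\p_M(uv)=(\p_Mu)v+\ep(u)\p_Mv$ we obtain,
\begin{equation}
\label{Dprod}
D_M(uv)=\ad(u)\,D_Mv-u_{(1)}\,v\,\p_M\sigma(u_{(2)})
\end{equation}
Setting $v=b_M$ and summing over $M$ gives,
\begin{equation}
\label{Dtr}
D_M(u\,b_M)=u+(h-1)\,\ep(u)
\end{equation}
We write $\dv K=D_M(K_M)$ and $u_+=u-\ep(u)$. The pole of $\dv K(x,y)$ is the scalar $h/(x-y)$, so we may define,
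\begin{equation}
\label{theta}
\theta(y)=\big(\dv K(x,y)\big)_+\Big|_{x=y}=\dv W(y)-X_+(y,y)
\end{equation}
The second form follows from (\ref{Dtr}) and $\varpi^M{}_M=0$.

Call a tuple $n^L\in A_+$ \emph{cyclic} if $[b_L,n^L]=0$. For such a tuple,
\begin{equation}
\cW[n](x)=\ad\big(K_L(x,y)\big)n^L=\ad\big(W_L(x)\big)n^L
\end{equation}
is regular and independent of $y$. For an automorphism $\f$, we set,
\begin{equation}
\label{jac}
\Phi^L_M=\p_L\f(b_M)\,,\qquad(\f_*n)^L=\ad(\Phi^L_M)\,\f(n^M)\,,\qquad j(\f)^L=\big(\f D_M\f^{-1}\Phi^L_M\big)_+
\end{equation}

\begin{lem}
\label{conn}
Let primes denote the result of one of the operations (\ref{act}), and let $n$ be cyclic.
\begin{enumerate}
\item[(a)] For holomorphic or formal $\gamma$, we have $\cW'[n]=\gamma\cW[n]\gamma^{-1}$ and $\theta'=\gamma\theta\gamma^{-1}+(\p_y\gamma)\gamma^{-1}$.
\item[(b)] For $\f$, the tuples $\f_*n$ and $j(\f)$ are cyclic, and we have $\f(\cW[n])=\cW'[\f_*n]$ and $\theta'=\f(\theta)-\cW'[j(\f)]$.
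\end{enumerate}
\end{lem}

\begin{proof}
(a) The first claim follows from $W'=\gamma W$. Abbreviate $\gamma_x=\gamma(x)$ and put $Y=\bK(x,y)(\gamma_y^{-1}-1)$, so that $K'_M=\gamma_x(K_M+Yb_M)$. Using (\ref{Dprod}) with $u=\gamma_x$, and then (\ref{Dtr}), we find,
\begin{align}
\dv K'&=\gamma_x\big(\dv K+Y+(h-1)\ep(Y)\big)\gamma_x^{-1}-\gamma_x\big(\bK(\gamma_x^{-1}-1)+Y(\gamma_x^{-1}-1)\big)\notag\\
&=\gamma_x(\dv K)\gamma_x^{-1}+(h-1)\ep(Y)+\gamma_x\,\bK(x,y)\big(\gamma_y^{-1}-\gamma_x^{-1}\big)\label{dgauge}
\end{align}
As $x\to y$, the last term tends to $(\p_y\gamma)\gamma^{-1}$.

(b) We have $\f(b_M)=b_L\Phi^L_M$ and $\f(K_M)=K'_L\Phi^L_M$, which gives the claims on $\f_*n$. The operators $D'_M=\f D_M\f^{-1}$ and $\p'_M=\f\p_M\f^{-1}$ obey (\ref{Dprod}), and $\p_L=\Phi^L_M\p'_M$. Therefore,
\begin{equation}
\f(\dv K)=D'_M(K'_L\Phi^L_M)=\ad(K'_L)\,D'_M\Phi^L_M+\dv K'
\end{equation}
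The same computation with $b_M$ in place of $K_M$ gives $h=[b_L,j(\f)^L]+h$. Removing the constant terms proves (b).
\end{proof}

\subsection{Coincident limits of Enriquez kernels}

\begin{thm}
\label{coin}
For the Enriquez kernels, define $\mN^L=\sum_{r\geq1}\mN^{LI_1\cdots I_r}b_{I_1}\cdots b_{I_r}$ by,
\begin{equation}
\label{Nper}
\mN^L=-\beta(\ad b_L)^{-1}\oint_{\mA^L}\theta(y)\,dy
\end{equation}
Then $\theta=-\cW[\mN]$. In components, for all $r\geq1$,
\begin{align}
\label{limit}
\chi^{I_1\cdots I_r}(y,y)=\sum_{1\leq k\leq\ell\leq r}(-1)^{r-\ell}\Big[&\varpi^{I_1\cdots I_{k-1}\shuffle I_r\cdots I_{\ell+1}}{}_M(y)\,\mN^{MI_k\cdots I_\ell}\notag\\
&+\varpi^{(I_1\cdots I_{k-1}\shuffle I_r\cdots I_{\ell+1})MI_k\cdots I_\ell}{}_M(y)\Big]
\end{align}
For all $r\geq2$ the constants have the dihedral symmetry,
\begin{equation}
\label{dih}
\mN^{I_1I_2\cdots I_r}=\mN^{I_2\cdots I_rI_1}=(-1)^r\,\mN^{I_r\cdots I_2I_1}
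\end{equation}
Thus Conjectures 9.8 and 9.9 of \cite{DS} hold, together with the cyclic symmetry assumed in the former.
\end{thm}

\begin{proof}
The form $\theta$ is holomorphic on the universal cover. By (\ref{mono}) and Lemma \ref{conn}(a) with constant $\gamma$, it obeys $\theta(\lambda y)=\rho(\lambda)\theta(y)\rho(\lambda)^{-1}$. Cut $\Sigma$ along disjoint representatives of the $\mA$-cycles. Since $\rho(\mA^L)=1$, the kernels are single-valued on the cut surface $\Sigma_0$, whose boundary components are paired by the $\mB_L$. Cauchy's theorem on $\Sigma_0$ gives,
\begin{equation}
0=\sum_L\big(e^{-2\pi i\ad b_L}-1\big)\oint_{\mA^L}\theta\,dy=2\pi i\sum_L\,[b_L,\mN^L]
\end{equation}
So $\mN$ is a cyclic tuple, and the coefficients of this equation are the first equality in (\ref{dih}).

It follows that $\cW[\mN]$ is holomorphic, with the same monodromy as $\theta$. By (\ref{per}), the sum $\theta+\cW[\mN]$ has vanishing $\mA$-periods. Its non-zero part of lowest degree would be a single-valued holomorphic differential with vanishing $\mA$-periods, so the sum is zero. By (\ref{theta}), this means,
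\begin{equation}
X_+(y,y)=\ad\big(W_M(y)\big)\mN^M+\dv W(y)
\end{equation}
Expanding $\ad(u)v=u_{(1)}v\,\sigma(u_{(2)})$ in both terms yields (\ref{limit}).

For the reflection, put $\theta(x,y)=(\dv K(x,y))_+=\dv W(x)-X_+(x,y)$. It is holomorphic for $x,y\in\Sigma_0$. By (\ref{swap}), the form $\theta(x,y)\,dx+\sigma(\theta(y,x))\,dy$ is closed. Let $c\subset\Sigma_0$ be a circle parallel to $\mA^L$, and let $y_0\in c$. The diagonal of the torus $c\times c$ is homologous to $c\times y_0+y_0\times c$. With (\ref{per}) we obtain,
\begin{equation}
(1+\sigma)\oint_c\theta(y)\,dy=(1+\sigma)\oint_c\theta(x,y_0)\,dx=(1+\sigma)\Big(\frac{\beta(b_L)-1}{b_L}\Big)_+=0
\end{equation}
Here we used $D_L(b_L^k)=b_L^{k-1}$ without summation, and the fact that $\beta(b)-i\pi b$ is even. Since $\sigma$ commutes with $\ad b_L$, (\ref{Nper}) gives $\sigma(\mN^L)=-\mN^L$. Together with cyclic symmetry, this is the second equality in (\ref{dih}).
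\end{proof}

\subsection{Modular transformations}

We first note that $\widehat\bK$ obeys $\widehat\theta=-\widehat\cW[\widehat\mN]$, where $\widehat\mN$ generates the modular tensors of section 8 in \cite{DS}. That section proves (\ref{limit}) for the DHS kernels with cyclic constants $\widehat\mN$, after subtracting a direction-dependent term at $r=1$. For $\gamma=\gamma_0$, the last term of (\ref{dgauge}) is $-\pi\bar\om^Ib_I(\bar x-\bar y)/(x-y)+o(1)$, which is exactly the subtracted term. Conjugating by $\gamma_0^{-1}$ gives the claim.

Now let $\bK$ be the Enriquez family for the generators $\mA^L,\mB_L$. Let $\bK'$ be either the Enriquez family for any other canonical generators, or $\widehat\bK$. Denote its monodromy by $\rho'$ and its constants by $\mN'$.

\begin{thm}
\label{modular}
There exist a unique cyclic tuple $\eta^L\in\mf$ and a unique automorphism $\f$ such that the solution of $\p_x\gamma=\cW'[\eta]\,\gamma$ with $\gamma(p)=1$ obeys,
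\begin{equation}
\label{hol}
\gamma(\mA^Lp)=\rho'(\mA^L)\,,\qquad\gamma(\mB_Lp)=\rho'(\mB_L)\,e^{2\pi i\f(b_L)}
\end{equation}
In terms of these and of (\ref{jac}), the constants are related by,
\begin{equation}
\label{law}
\mN'=\f_*\mN+j(\f)-\eta
\end{equation}
\end{thm}

\begin{proof}
By section \ref{s34} and Theorem \ref{main}, we have $\bK'=(\gamma,\f)\cdot\bK$ on $A_+$ for an element of $\cG$. Lemma \ref{conn} then gives,
\begin{equation}
-\cW'[\mN']=\theta'=-\cW'[\f_*\mN+j(\f)]+(\p_x\gamma)\gamma^{-1}
\end{equation}
Defining $\eta$ by (\ref{law}), we get $(\p_x\gamma)\gamma^{-1}=\cW'[\eta]$. The left side is a Lie series. By induction on the degree and the linear independence of the $\om'_L$, each $\eta^L$ is a Lie series as well.

The differential equation extends $\gamma$ holomorphically to the universal cover, where the relation between $\bK'$ and $\bK$ continues to hold. Comparing the monodromies in $x$ gives $\gamma(\lambda x)=\rho'(\lambda)\gamma(x)\f(\rho(\lambda))^{-1}$, which implies (\ref{hol}).

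In degree $n$, the logarithm of the first equation in (\ref{hol}) expresses $\big(\oint_{\mA^L}\om'_M\big)\eta^M$ through $\rho'$ and the lower degrees of $\eta$. This period matrix is invertible, so $\eta$ is unique. The second equation then fixes $\f$.
\end{proof}

\subsubsection{Comments on Theorem \ref{modular}}

The equations (\ref{hol}) are of the type used in \cite{DESZ} to compare the DHS and Enriquez connections. They determine $\eta$ and $\f$ recursively from iterated integrals over the cycles. The new statement is the law (\ref{law}), including the Jacobian term $j(\f)$.

At genus one, $\mN^1=\sum_{r\geq1}{\rm G}_{r+1}b_1^r$ generates the Eisenstein series, and $j(\f)=0$. For a modular transformation with lower row $(c,d)$, (\ref{hol}) gives $\f(b_1)=(c\tau+d)b_1$ and $\eta=2\pi ic(c\tau+d)b_1$. For $\bK'=\widehat\bK$, it gives $\f={\rm id}$ and $\eta=\pi b_1/{\rm Im}\,\tau$. Hence (\ref{law}) reduces to the modularity of ${\rm G}_r$ for $r>2$ and to the classical formulas,
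\begin{equation}
{\rm G}_2(\tau')=(c\tau+d)^2\,{\rm G}_2(\tau)-2\pi ic\,(c\tau+d)\,,\qquad\widehat{\rm G}_2={\rm G}_2-\frac{\pi}{{\rm Im}\,\tau}
\end{equation}

\section{Conclusions and further directions}

The interchange and Fay identities state that an admissible space of Laurent series is closed under multiplication. This has allowed us to identify their solutions, modulo the free action of $\cG$, with pointed integral curves of arithmetic genus $h$. The same structure gives identities in any number of points. The behavior of the divergence under gauge transformations and automorphisms gives the coincident limits of the Enriquez kernels and the modular law of their constants.

Two questions are not addressed here. We have not classified the degenerate solutions whose weight-zero kernels are linearly dependent. Also, (\ref{Nper}) represents the constants by $\mA$-periods, but we have not found a theta-function formula that makes their dihedral symmetry manifest.

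\appendix

\section{Proof of Lemma \ref{equiv}}
\label{appA}

\subsection{Equivalence of (b) and (c)}

From the definition (\ref{S}),
\begin{align}
\label{Sb}
S(b_L)&=\bK_1(x,y)\Delta K_L(y,z)+\bK_2(y,x)\Delta K_L(x,z)\notag\\
&\quad+K_L(x,z)\otimes X(y,z)+X(x,z)\otimes K_L(y,z)
\end{align}
Insert $\bK u=K_J\p_Ju-\ep(u)X$, and note that the coefficient of $b_{\vec I}\otimes b_{\vec P}$ in $\Delta K_L$ is $g^{\vec I\shuffle\vec P}{}_L$. The coefficient of $b_{\vec I}\otimes b_{\vec P}$ in (\ref{Sb}) is then the right side of (\ref{fay}). So (b) means $S(b_L)=0$ for all $L$, and (c) implies (b).

Next, apply (\ref{prod}) to each operator in $S(uv)$, and let $W^{(i)}$ denote $W$ acting on the $i$-th factor. The terms $(1\otimes\bK(y,z)u)\,W^{(1)}(x)\Delta v$ and $(\bK(x,z)u\otimes1)\,W^{(2)}(y)\Delta v$ each occur twice with opposite signs. What remains is,
\begin{align}
S(uv)=S(u)\,\Delta v+\ep(u)\big[&\bK_1(x,y)\Delta W(y)v+\bK_2(y,x)\Delta W(x)v\notag\\
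&-W^{(1)}(x)W^{(2)}(y)\Delta v\big]
\end{align}
The bracket is independent of $z$. If $S(b_L)=0$ for all $L$, the choice $u=b_L$ shows that $S$ vanishes on $A_+$. The choice $u=1$, $v=b_L$ shows that $S(1)\Delta b_L$ is independent of $z$. Since $\Delta b_L$ is not a zero divisor, (c) follows.

\subsection{Equivalence of (a) and (b)}

Write $K_L=\om_L+K^M_Lb_M$ and $W_L=\om_L+W^M_Lb_M$, so that $K^M_L=W^M_L-\delta^M_LX$. Inserting this in (\ref{Sb}) and using (\ref{prod}) gives $S(b_L)=T^M_L\,\Delta b_M+Q_L$, where,
\begin{align}
T^M_L&=\bK_1(x,y)\Delta K^M_L(y,z)+\bK_2(y,x)\Delta K^M_L(x,z)-\delta^M_L\,X(x,z)\otimes X(y,z)\\
Q_L&=W_M(x)\otimes W^M_L(y)+W^M_L(x)\otimes W_M(y)\notag\\
&\quad-\om_L(y)\,X(x,y)\otimes1-\om_L(x)\,1\otimes X(y,x)
\end{align}
For words $u,v$, define $\mu(u\otimes v)=v\,\sigma(u)$ and $\nu^M(u\otimes v)=\sum u'\otimes v\,\sigma(u'')$, summed over the factorizations $u=u'b_Mu''$. A telescoping sum gives $Q=1\otimes\mu(Q)+\nu^M(Q)\,\Delta b_M$ for every $Q\in A\otimes A$. Hence,
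\begin{equation}
\label{dec}
S(b_L)=1\otimes\mu(Q_L)+\big(T^M_L+\nu^M(Q_L)\big)\Delta b_M
\end{equation}
The map $v\otimes w\mapsto(1\otimes v)\Delta w$ is bijective, and $A=\CC\oplus\bigoplus_MAb_M$. So (\ref{dec}) vanishes if and only if $\mu(Q_L)=0$ and $T^M_L+\nu^M(Q_L)=0$ for all $M$.

It remains to identify these two conditions. The series,
\begin{equation}
\mu(Q_L)=W^M_L(y)\,\sigma W_M(x)+W_M(y)\,\sigma W^M_L(x)-\om_L(y)\,\sigma X(x,y)-\om_L(x)X(y,x)
\end{equation}
generates the tensors $\mathfrak P^{I_1\cdots I_r}{}_L$ whose vanishing is Theorem 5.2 of \cite{DS}. For Theorem 6.2 of \cite{DS}, call the free lower index $L$, multiply by $b_{\vec I}\otimes b_{\vec P}$ and sum over the words. The second and third lines of that identity, minus its left side, give $T^M_L+W^M_J(x)\otimes W^J_L(y)$. The first term on its right side and its last line give $\nu^M(Q_L)-W^M_J(x)\otimes W^J_L(y)$. That identity is therefore $T^M_L+\nu^M(Q_L)=0$, which completes the proof. \qed

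\end{document}
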